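\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Nn}[Tm]{Notation}

\title{A short proof of the inversion theorem for Toeplitz-block Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Sakhnovich showed that the inverse of a Toeplitz-block Toeplitz matrix of order $mn$ can be recovered from one $2m\times 2n$ matrix. We derive this theorem from a single block matrix identity by taking two Schur complements. We also give a short proof of his converse theorem, which characterises the inverse matrices.
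\end{abstract}

\section{Introduction}

A matrix of order $mn$ is called Toeplitz-block Toeplitz (a TBT-matrix) if it has the form
\begin{equation}\label{TBT}
T=\{\clt_{i-k}\}_{i,k=1}^n,\qquad \clt_\nu=\{t_\nu^{(j-\ell)}\}_{j,\ell=1}^m .
\end{equation}
The inverse of an ordinary Toeplitz matrix is determined by two vectors; see \cite{GoS,HR}, and see \cite{SaA73,SaL73} for the approach through operator identities. Work on the two-level case includes inversion algorithms \cite{WaK}, Christoffel--Darboux formulas \cite{GW} and a description by syzygies \cite{KMS}.

The structure of $T^{-1}$ was found by A.~Sakhnovich \cite{Sa}. He works with the generating polynomial
\begin{equation}\label{rho}
\rho(\zeta,\eta)=h(\eta)^\tau T^{-1}h(\zeta),\qquad
h(\zeta)=\{\zeta_1^{i-1}\}_{i=1}^n\otimes\{\zeta_2^{j-1}\}_{j=1}^m .
\end{equation}
His main theorem \cite[Theorem 2.3]{Sa} expresses $\rho$ through a vector function $\wh u(\la)$, and recovers $\wh u$ from a linear pencil $G(\la)$ built from a $2m\times 2n$ matrix $g_{12}$.

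The recovery of $\wh u$ in \cite{Sa} takes three separate arguments. A direct calculation gives a symmetry of $G$. A second calculation, passing through two auxiliary matrix functions, shows that $G\wh u$ is a scalar multiple of a constant vector. Finally, this scalar is expressed through $\sqrt{\det G}$ by a recursion for minors, unique factorisation of polynomials and a divisibility argument. Roitberg and Sakhnovich \cite{RoSa} later extended the second calculation to TBT-matrices with matrix entries, using Kronecker products as we do.

Here all three facts are read off one matrix $\clg$, given in \eqref{big}, which does not involve $T^{-1}$. The pencil $G$ is one of its two Schur complements, and the symmetry is visible in its blocks. The matrix $\clg$ satisfies the identity \eqref{key}. Applied to the first Schur complement, this identity gives $G\wh u$. Applied to the second, it gives $\det G$ as an explicit square. The argument is linear algebra at a fixed point $\la$, and needs no identities for minors, Pfaffians or divisibility.

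The theorems below and the objects in their statements are due to Sakhnovich. So are the skew-symmetry of $\Sigma G$, formulas \eqref{Gu} and \eqref{theta}, and, in a different form, the identities of Lemma~\ref{LaId}. All of them are proved here, and no result of \cite{Sa,RoSa} is assumed. Our contribution is the proof by means of $\clg$.

The main theorem is proved in Section~\ref{SecRho}. In Section~\ref{SecInv} we prove the converse \cite[Theorem 3.3]{Sa}; there a dimension count replaces the reconstruction of the matrix identities for $T$. The Appendix states the textbook facts that we use.

\begin{Nn}
We write $\I$ for the imaginary unit, $P^\tau$ for the transpose of $P$, $P^*$ for its conjugate transpose, and $\col$ for a block column. The column of $N$ ones is $\1_N$, the $N\times N$ matrix with ones on the antidiagonal and zeros elsewhere is $U_N$, and
\[
J_{2N}=\diag\{I_N,-I_N\},\qquad
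S_{2N}=J_{2N}U_{2N}=-U_{2N}J_{2N}=\begin{bmatrix}0&U_N\\-U_N&0\end{bmatrix}.
\]
Sizes are omitted when the context determines them. Throughout,
\[
n_1=n,\quad n_2=m,\qquad p\in\{1,2\},\quad s=3-p .
\]
For a rectangular matrix $P$, let $P^\#=UP^\tau U$ be its reflection in the antidiagonal. Then
\[
(PQ)^\#=Q^\#P^\#,\qquad (P\otimes Q)^\#=P^\#\otimes Q^\#,\qquad (UP)^\tau=UP^\# .
\]
The operation $\#$ fixes square Toeplitz matrices, and hence also TBT-matrices and their inverses.
\end{Nn}

\section{Recovery of the $\rho$-polynomial}\label{SecRho}

\paragraph{1.}
In this section $T$ is an invertible TBT-matrix and $R=T^{-1}$. Let $\cla_p$ be the matrix of order $n_p$ with entries $\I/2$ on the diagonal, $\I$ below it and $0$ above it. Put
\begin{gather*}
A_1=\cla_1\otimes I_m,\quad A_2=I_n\otimes\cla_2,\qquad
\clb_p=\cla_p-\la_pI,\quad B_p=A_p-\la_pI,\\
x_p(\la)=\clb_p^{-1}\1,\quad y_p(\mu)=\1^\tau(\cla_p^*-\mu_pI)^{-1},\qquad
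x=x_1\otimes x_2,\quad y=y_1\otimes y_2,\\
q(\la)=\prod_{p=1}^2\Big(\la_p-\frac{\I}{2}\Big)^{n_p},\qquad
\gamma(\mu)=\prod_{p=1}^2\Big(\frac{\mu_p-\I/2}{\mu_p+\I/2}\Big)^{n_p}.
\end{gather*}
Equalities between functions of $\la=(\la_1,\la_2)$ and $\mu=(\mu_1,\mu_2)$ are equalities of rational functions. The function to be recovered is
\begin{equation}\label{om}
\om(\la,\mu)=y(\mu)Rx(\la).
\end{equation}
Subtracting consecutive rows of $\clb_px_p=\1$ shows that the entries of $x_p$ form a geometric progression. Since $y(\mu)=x(\overline{\mu})^*$, we get
\begin{equation}\label{geom}
\begin{aligned}
x(\la)&=\frac{h(\zeta)}{(\la_1-\I/2)(\la_2-\I/2)},&\qquad
\zeta_p&=\frac{\la_p+\I/2}{\la_p-\I/2},\\
y(\mu)&=\frac{h(\eta)^\tau}{(\mu_1+\I/2)(\mu_2+\I/2)},&
\eta_p&=\frac{\mu_p-\I/2}{\mu_p+\I/2}.
\end{aligned}
\end{equation}
Thus $\om$ determines $\rho$ and $R$. Moreover, the $mn$ entries of $qx$ are linearly independent polynomials of degree less than $n$ in $\la_1$ and less than $m$ in $\la_2$.

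\paragraph{2.}
For a Toeplitz matrix $X=\{\alpha_{j-\ell}\}_{j,\ell=1}^N$, define a column $c_X$ and a row $r_X$ by
\[
(c_X)_j=\frac{\alpha_0}{2}+\sum_{\nu=1}^{j-1}\alpha_\nu,\qquad
(r_X)_j=\frac{\alpha_0}{2}+\sum_{\nu=1}^{j-1}\alpha_{-\nu}\qquad(1\le j\le N).
\]
Write $T=\sum X\otimes Y$, where the sum runs over the pairs of Toeplitz matrices $X=\{\delta_{i-k,\nu}\}_{i,k=1}^n$, $Y=\clt_\nu$ with $|\nu|<n$. With sums over the same pairs, the matrices introduced in \cite{Sa} are
\begin{align*}
M_{11}&=\sum c_X\otimes Y,& M_{41}&=\sum r_X\otimes Y,& M_{31}&=M_{21}^\tau=\1_n\otimes I_m,\\
M_{12}&=\sum X\otimes c_Y,& M_{42}&=\sum X\otimes r_Y,& M_{32}&=M_{22}^\tau=I_n\otimes\1_m,\\
K_{11}&=\sum c_X\otimes r_Y,& K_{12}&=\sum r_X\otimes c_Y,& K&=\sum r_X\otimes r_Y .
\end{align*}
We add $L_1=\sum r_X\otimes r_Y^\#$ and $L_2=\sum r_X^\#\otimes r_Y=L_1^\#$. The rules for Kronecker products give
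\begin{equation}\label{triv}
M_{3p}^\#=M_{2p},\quad M_{2p}M_{3s}=\1\1^\tau,\quad
\clb_sM_{2p}=M_{2p}B_s,\quad M_{3p}x_s=B_px .
\end{equation}

\begin{La}\label{LaId}
The following identities hold:
\begin{gather}
TM_{3p}=M_{1p}+M_{4p}^\#,\qquad M_{4p}M_{3s}=K_{1s}+L_p,\label{sums}\\
B_pT-TB_p=\I\big(M_{3p}M_{4p}-M_{4p}^\#M_{2p}\big),\label{comT}\\
\clb_sM_{4p}-M_{4p}B_s=\I\big(\1K-L_pM_{2s}\big).\label{comM}
\end{gather}
\end{La}

\begin{proof}
Let $X=\{\alpha_{j-\ell}\}$ have order $N=n_p$. Put $\sigma_{j-1}=(c_X)_j$ and $\sigma_{-j}=-(r_X)_j$ for $1\le j\le N$. Then $\alpha_\nu=\sigma_\nu-\sigma_{\nu-1}$, and telescoping gives $(X\1)_j=\sigma_{j-1}-\sigma_{j-N-1}$ and
\[
(\clb_pX-X\clb_p)_{j\ell}=\I\sum_{k<j}\alpha_{k-\ell}-\I\sum_{k>\ell}\alpha_{j-k}
=\I(\sigma_{j-N-1}-\sigma_{-\ell}).
\]
Since $(r_X^\#)_j=-\sigma_{j-N-1}$, this means that
\begin{equation}\label{oneD}
X\1=c_X+r_X^\#,\qquad \clb_pX-X\clb_p=\I\big(\1r_X-r_X^\#\1^\tau\big).
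\end{equation}
Applying \eqref{oneD} to the $p$th Kronecker factor of each term of $T$ gives the first equality in \eqref{sums}, and \eqref{comT}. Applying it to the $s$th factor of each term of $M_{4p}$ gives the other two identities.
\end{proof}

\paragraph{3.}
Set
\[
\Pi_p=\begin{bmatrix}M_{1p}&M_{3p}\end{bmatrix},\quad
\wh\Pi_p=\begin{bmatrix}M_{2p}\\M_{4p}\end{bmatrix},\quad
\wt\Pi_p=-\wh\Pi_p^\#J=\begin{bmatrix}-M_{4p}^\#&M_{3p}\end{bmatrix}.
\]
By \eqref{sums},
\begin{equation}\label{Pi}
R\Pi_p=R\wt\Pi_p+\begin{bmatrix}M_{3p}&0\end{bmatrix}.
\end{equation}
The row $u=\begin{bmatrix}u_1&u_2\end{bmatrix}$ and the column $\wh u=\col\begin{bmatrix}\wh u_1&\wh u_2\end{bmatrix}$ are defined, as in \cite{Sa}, by
\begin{equation}\label{u}
u_p=yR\Pi_p-\I\begin{bmatrix}y_s&0\end{bmatrix},\qquad
\wh u_p=\wh\Pi_pRx+\I\begin{bmatrix}0\\x_s\end{bmatrix}.
\end{equation}

\begin{Pn}\label{PnRep}
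We have
\begin{gather}
\om(\la,\mu)=\I(\la_p-\mu_p)^{-1}u_p(\mu)\wh u_p(\la)\qquad(p=1,2),\label{rep}\\
u(\mu)=\gamma(\mu)\,\wh u(\mu)^\tau\diag\{J_{2m}U_{2m},\,J_{2n}U_{2n}\}.\label{usym}
\end{gather}
\end{Pn}

\begin{proof}
First evaluate all functions at $\mu$. Since $\cla_p=\cla_p^*+\I\1\1^\tau$, we have $y_p(\cla_p-\mu_pI)=\gamma_p\1^\tau$, where, by \eqref{rankone},
\[
\gamma_p:=1+\I y_p\1=\frac{\det(\cla_p-\mu_pI)}{\det(\cla_p^*-\mu_pI)}
=\Big(\frac{\mu_p-\I/2}{\mu_p+\I/2}\Big)^{n_p}.
\]
Hence
\begin{equation}\label{yx}
y_p=\gamma_px_p^\#,\qquad y=\gamma x^\#,\qquad
yM_{3p}-\I y_s=(y_p\1-\I)y_s=-\I\gamma x_s^\# .
\end{equation}
Substituting \eqref{Pi} and \eqref{yx} into \eqref{u}, we obtain \eqref{usym}:
\begin{equation}\label{u2}
u_p=\gamma\Big(x^\#R\wt\Pi_p-\I\begin{bmatrix}x_s^\#&0\end{bmatrix}\Big)
=-\gamma\,\wh u_p^\#J=\gamma\,\wh u_p^{\,\tau}JU .
\end{equation}
Next, \eqref{comT} and \eqref{triv} give
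\begin{gather*}
\wt\Pi_p\wh u_p(\la)=-\I(B_pT-TB_p)Rx(\la)+\I B_px(\la)=\I TB_pRx(\la),\\
x_s(\mu)^\#M_{2p}=x(\mu)^\#(A_p-\mu_pI).
\end{gather*}
Therefore the first expression in \eqref{u2} yields
\[
u_p(\mu)\wh u_p(\la)=\I y(\mu)\big(B_p-(A_p-\mu_pI)\big)Rx(\la)=\I(\mu_p-\la_p)\om(\la,\mu).\qedhere
\]
\end{proof}

\paragraph{4.}
It remains to recover $\wh u$. The data are the matrices
\begin{equation}\label{g}
g_{ps}=\I\wh\Pi_pR\Pi_s-\I\begin{bmatrix}\1\1^\tau&0\\K_{1s}&0\end{bmatrix},
\end{equation}
where $g_{12}$ is $2m\times2n$ and $g_{21}$ is $2n\times 2m$. Put
\begin{equation}\label{G}
G(\la)=\begin{bmatrix}\diag\{\clb_2,\clb_2\}&g_{12}\\g_{21}&\diag\{\clb_1,\clb_1\}\end{bmatrix},\qquad
e=\col\begin{bmatrix}0&\1_m&0&\1_n\end{bmatrix}.
\end{equation}

\begin{Tm}[Sakhnovich]\label{TmMain}
Let $T$ be an invertible TBT-matrix. Then
\begin{equation}\label{gsym}
g_{21}=-U_{2n}J_{2n}\,g_{12}^\tau\,J_{2m}U_{2m},
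\end{equation}
so that either of $g_{12}$, $g_{21}$ determines $G$. There is a unique polynomial $\theta$ such that $\theta^2=\det G$ and the coefficient of $\la_1^n\la_2^m$ in $\theta$ is $-1$. The function $\om$ has the representations \eqref{rep}, in which $u$ is given by \eqref{usym} and
\begin{equation}\label{main}
\wh u(\la)=-\I\,q(\la)^{-1}\theta(\la)\,G(\la)^{-1}e .
\end{equation}
\end{Tm}

\begin{proof}
Step 1. Fix $\la$ with $q(\la)\neq0$ and consider the matrix
\begin{equation}\label{big}
\clg=\begin{bmatrix}\Delta&W\\Z&D\end{bmatrix}:=
\left[\begin{array}{cccc|cc}
\clb_2&0&0&0&0&M_{21}\\
0&\clb_2&\I L_1&0&0&M_{41}\\
0&0&\clb_1&0&M_{22}&0\\
\I L_2&0&0&\clb_1&M_{42}&0\\ \hline
\rule{0pt}{2.7ex}-M_{41}^\#&M_{31}&0&0&\I T&0\\
0&0&-M_{42}^\#&M_{32}&0&\I T
\end{array}\right].
\end{equation}
Interchanging the second and third block rows and columns makes $\Delta$ triangular, so $\det\Delta=q^2$. By \eqref{Pi}, \eqref{triv} and \eqref{sums},
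\[
g_{ps}=\I\wh\Pi_pR\wt\Pi_s+\I\begin{bmatrix}0&0\\L_p&0\end{bmatrix}.
\]
Thus $G$ is the Schur complement $\Delta-WD^{-1}Z$. Denote the other Schur complement by $H=D-Z\Delta^{-1}W$.

List the block rows of \eqref{big} in the order $2,1,4,3,6,5$, with the signs $+,-,-,+,-,+$. In the resulting array, the block in position $(k,j)$ is $-P^\#$ whenever the block in position $(j,k)$ is $P$. Since $(UP)^\tau=UP^\#$, this says that
\[
\diag\{\Sigma,\,-S_{2mn}\}\,\clg,\qquad\text{where}\quad \Sigma:=\diag\{S_{2m},\,-S_{2n}\},
\]
is skew-symmetric. Hence $\Sigma G$ and $S_{2mn}H$ are skew-symmetric. The off-diagonal blocks of $\Sigma G$ give $S_{2n}g_{21}=-g_{12}^\tau S_{2m}$, which is \eqref{gsym}.

\smallskip
Step 2. Put
\[
\wh\Pi=\begin{bmatrix}\wh\Pi_1\\\wh\Pi_2\end{bmatrix},\qquad
B=\begin{bmatrix}B_1\\B_2\end{bmatrix},\qquad
\xi=\col\begin{bmatrix}0&x_2&0&x_1\end{bmatrix},
\]
so that $\wh u=\wh\Pi Rx+\I\xi$. Then
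\begin{equation}\label{key}
\clg\begin{bmatrix}\wh\Pi&\xi\\-B&0\end{bmatrix}
=\begin{bmatrix}\I eK&e\\-\I BT&Bx\end{bmatrix}.
\end{equation}
Indeed, in the first block column, rows $1,3$ are the third equality in \eqref{triv}, rows $2,4$ are \eqref{comM}, and rows $5,6$ are \eqref{comT}. The second column states that $\clb_px_p=\1$ and $M_{3p}x_s=B_px$.

Multiply \eqref{key} on the right by $\col\begin{bmatrix}Rx&\I\end{bmatrix}$ and by $\col\begin{bmatrix}-I&\I K\end{bmatrix}$. With $\wt T:=T+xK$, the results are
\[
\clg\begin{bmatrix}\wh u\\-BRx\end{bmatrix}=\begin{bmatrix}\I(1+KRx)e\\0\end{bmatrix},\qquad
\clg\begin{bmatrix}\I\xi K-\wh\Pi\\B\end{bmatrix}=\begin{bmatrix}0\\\I B\wt T\end{bmatrix}.
\]
Passing to the Schur complements, we obtain
\begin{gather}
G\wh u=\I(1+KRx)e,\label{Gu}\\
HB=\I B\wt T.\label{HB}
\end{gather}

Step 3. Let $C=B^\tau S_{2mn}=U\begin{bmatrix}-B_2&B_1\end{bmatrix}$. By Step 1, $S_{2mn}H=H^\tau S_{2mn}$, and so the transpose of \eqref{HB} gives $CH=\I\wt T^\tau C$. The matrices $B_1$ and $B_2$ commute and are invertible. Hence $CB=0$, both $B$ and $C$ have rank $mn$, and the range of $B$ equals the kernel of $C$. Thus $H$ acts as $\I\wt T$ on this subspace of $\BC^{2mn}$ and as $\I\wt T^\tau$ on the quotient by it. It follows that $\det H=(\det(\I\wt T))^2$. (This is the familiar doubling of the spectrum of a skew-Hamiltonian matrix; cf.\ \cite{VL}.) Since $\det D=(\det(\I T))^2$, formulas \eqref{schur} and \eqref{rankone} give
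\[
\det G=\frac{\det\Delta\,\det H}{\det D}
=q^2\Big(\frac{\det\wt T}{\det T}\Big)^2=q^2(1+KRx)^2 .
\]
The entries of $qx$ are polynomials without the term $\la_1^n\la_2^m$. So $\det G$ has exactly two polynomial square roots, and the one with the required coefficient is
\begin{equation}\label{theta}
\theta=-q\,(1+KRx).
\end{equation}
In particular, $\det G\not\equiv0$, and \eqref{Gu} becomes \eqref{main}. Formulas \eqref{rep} and \eqref{usym} were proved in Proposition~\ref{PnRep}.
\end{proof}

\section{The structure of the inverse matrices}\label{SecInv}

We now start from an arbitrary matrix $g_{12}$ and show that the formulas of Theorem~\ref{TmMain} lead back to a TBT-matrix. The Toeplitz structure will come from the next lemma. It is a block form of the classical fact that the inverse of a nonsingular Toeplitz Bezoutian is Toeplitz; see \cite{HR,Lan}, and \cite{LeT} for block Bezoutians.

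\begin{La}\label{LaRank}
Let $R$ be an invertible matrix of order $mn$, and let $0_m$ be the zero matrix of order $m$. If $\diag\{R,0_m\}-\diag\{0_m,R\}$ has rank at most $2m$, then $R^{-1}$ is block Toeplitz with $m\times m$ blocks.
\end{La}

\begin{proof}
A vector with blocks $w_1,\dots,w_{n+1}\in\BC^m$ lies in the kernel of this difference exactly when
\[
R\col\begin{bmatrix}w_1&\dots&w_n\end{bmatrix}=\begin{bmatrix}0\\z\end{bmatrix},\qquad
R\col\begin{bmatrix}w_2&\dots&w_{n+1}\end{bmatrix}=\begin{bmatrix}z\\0\end{bmatrix}
\]
for some $z\in\BC^{(n-1)m}$. The linear map $w\mapsto z$ is injective on the kernel, whose dimension is at least $(n-1)m$. So every $z$ occurs. Write $R^{-1}=\{T_{ik}\}_{i,k=1}^n$ and compute $w_{i+1}$ from each equality:
\[
\sum_{k<n}T_{i+1,k+1}z_k=\sum_{k<n}T_{ik}z_k\qquad(1\le i<n).
\]
As the blocks $z_k$ of $z$ are arbitrary, $T_{i+1,k+1}=T_{ik}$.
\end{proof}

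\begin{Tm}[Sakhnovich]\label{TmConv}
Let $g_{12}$ and $g_{21}$ be any $2m\times2n$ and $2n\times 2m$ matrices related by \eqref{gsym}, and define $G$ by \eqref{G}. Then $\det G=\theta^2$ for a polynomial $\theta$ normalised as in Theorem~\ref{TmMain}. Define $\wh u$ and $u$ by \eqref{main} and \eqref{usym}. Then \eqref{rep} gives the same function $\om$ for $p=1$ and $p=2$, and there is a unique matrix $R$ satisfying \eqref{om}. If $\det R\ne0$, then $R^{-1}$ is a TBT-matrix.
\end{Tm}

\begin{proof}
Step 1. By \eqref{gsym} and $\clb_p^\#=\clb_p$, the matrix $\Sigma G$ is skew-symmetric. Since $\det\Sigma=1$, we have $\det G=\Pf(\Sigma G)^2$. The polynomial $\det G$ has degree $2n_p$ in $\la_p$, and its coefficient of $\la_1^{2n}\la_2^{2m}$ is $1$. Hence $\theta=\pm\Pf(\Sigma G)$ has degree $n_p$ in $\la_p$, and one choice of sign gives the required normalisation.

By \eqref{pf}, the vector $v=\col\begin{bmatrix}v_1&v_2\end{bmatrix}:=\theta G^{-1}e=\I q\wh u$ is polynomial. By Cramer's rule, each entry of $\theta v_p$ is the determinant of $G$ with one of the $2n_s$ columns containing $\la_s$ replaced by $e$. Therefore $v_p$ has degree less than $n_s$ in $\la_s$.

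\smallskip
Step 2. We use skew-symmetry as in \cite[Lemma 3.1]{Sa}. From $\theta v^\tau\Sigma e=v^\tau\Sigma Gv=0$ we get $v^\tau\Sigma e=0$, and so $v(\mu)^\tau\Sigma G(\la)v(\la)=0$. Interchanging $\la$ and $\mu$ and transposing, we also get $v(\mu)^\tau\Sigma G(\mu)v(\la)=0$. The difference of these equalities is
\[
(\la_2-\mu_2)\Phi_1=(\la_1-\mu_1)\Phi_2,\qquad \Phi_p:=v_p(\mu)^\tau S_{2n_s}v_p(\la).
\]
Thus $\Phi_1$ vanishes for $\la_1=\mu_1$, and
\[
\Omega:=\frac{\Phi_1}{\la_1-\mu_1}=\frac{\Phi_2}{\la_2-\mu_2}
\]
is a polynomial. For both values of $p$, formula \eqref{rep} reads
\[
\om(\la,\mu)=-\I\,\gamma(\mu)\,q(\mu)^{-1}q(\la)^{-1}\Omega(\la,\mu).
\]
By Step 1, the first expression for $\Omega$ has degree less than $m$ in each of $\la_2,\mu_2$, and the second has degree less than $n$ in each of $\la_1,\mu_1$. By \eqref{geom}, the entries of $qx$ form a basis of the polynomials in $\la$ with these degree bounds. Hence $-\I\Omega=(qx)(\mu)^\#R\,(qx)(\la)$ for a unique matrix $R$. Since $y=\gamma x^\#$, this equality is \eqref{om}.

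\smallskip
Step 3. In the variables \eqref{geom},
\[
1-\zeta_p\eta_p=\frac{\I(\la_p-\mu_p)}{(\la_p-\I/2)(\mu_p+\I/2)} .
\]
So, by \eqref{om} and \eqref{rep}, the polynomial $(1-\zeta_p\eta_p)\,h(\eta)^\tau Rh(\zeta)$ is a sum of $2n_s$ products of a function of $\eta$ and a function of $\zeta$. Its matrix of coefficients therefore has rank at most $2n_s$. For $p=1$ this matrix is $\diag\{R,0_m\}-\diag\{0_m,R\}$, and Lemma~\ref{LaRank} shows that $R^{-1}$ is block Toeplitz. For $p=2$ the same lemma, with the two Kronecker factors interchanged, shows that every block of $R^{-1}$ is Toeplitz.
\end{proof}

\appendix
\section{Standard facts on determinants}

\paragraph{1.}
Let $\clg=\left[\begin{smallmatrix}\Delta&W\\Z&D\end{smallmatrix}\right]$ have invertible diagonal blocks, and let $G=\Delta-WD^{-1}Z$ and $H=D-Z\Delta^{-1}W$ be its Schur complements. Block elimination (see \cite[Section 0.8.5]{HJ}) gives
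\begin{equation}\label{schur}
\det\clg=\det D\,\det G=\det\Delta\,\det H .
\end{equation}
It also shows that $\clg\left[\begin{smallmatrix}a\\b\end{smallmatrix}\right]=\left[\begin{smallmatrix}c\\0\end{smallmatrix}\right]$ implies $Ga=c$, and that $\clg\left[\begin{smallmatrix}a\\b\end{smallmatrix}\right]=\left[\begin{smallmatrix}0\\d\end{smallmatrix}\right]$ implies $Hb=d$. Transposing the definitions shows that the Schur complements of a skew-symmetric matrix are skew-symmetric. For an invertible matrix $X$, a column $a$ and a row $b$, a special case of \eqref{schur} is
\begin{equation}\label{rankone}
\det(X+ab)=(1+bX^{-1}a)\det X .
\end{equation}

\paragraph{2.}
The following is used only in Section~\ref{SecInv}. For a skew-symmetric matrix $X$ of even order, $\det X=(\Pf X)^2$, where the Pfaffian $\Pf X$ is a polynomial in the entries $X_{jk}$ with $j<k$ \cite[Ch.~XV, \S9]{Lang}. Differentiating this equality at an invertible $X$ gives
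\begin{equation}\label{pf}
(\Pf X)\,(X^{-1})_{kj}=\frac{\partial\Pf X}{\partial X_{jk}}\qquad(j<k).
\end{equation}
Hence all entries of the skew-symmetric matrix $(\Pf X)X^{-1}$ are polynomials in the entries of $X$.

\end{document}
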